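\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\title{Random free semigroups of elementary amenable groups}
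\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a probabilistic form of the theorems of Rosenblatt and Chou. In a finitely generated elementary amenable group that is not virtually nilpotent, two independent aperiodic random walks generate a free semigroup with probability bounded away from zero, and almost surely at a set of times of positive upper density. No moment or symmetry assumption is needed. On a subgroup of finite index the bound is $\frac12-O(n^{-1/2})$, which is optimal, and the pair is free up to inverting one walk at a set of times of density one.

For finitely supported walks on this subgroup we obtain almost sure eventual statements, and results for any number of walks. On triangular groups over number fields, hence virtually on all polycyclic groups, eventual freeness up to inversion is equivalent to transience modulo the Fitting subgroup.

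The proofs use actions by similarities of metric spaces. The eventual statements rest on an anti-concentration theorem for such actions, proved in the appendix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finitely generated elementary amenable group either is virtually nilpotent or contains a free semigroup on two generators. We show that two independent random walks detect this alternative in every such group.

\medskip
\noindent\textbf{Deterministic background.}
The elementary amenable groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. The alternative above is due to Rosenblatt \cite{Ros} for solvable groups and to Chou \cite{Chou} in general. By work of Osin \cite{Osin} and Breuillard \cite{Bre}, the two generators can be found among words of bounded length in any generating set. In the solvable case, Cornulier and Tessera \cite{CT} made the semigroup undistorted. Each of these arguments builds a particular pair, and leaves open how common free pairs are.

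\medskip
\noindent\textbf{Probabilistic Tits alternatives.}
Answering a question of Guivarc'h \cite{Gui}, Aoun \cite{Aoun} proved that two independent random walks on a finitely generated linear group that is not virtually solvable eventually generate a free group. Taylor and Tiozzo \cite{TT} obtained a counterpart for non-elementary actions on hyperbolic spaces. Existence does not imply genericity: Goffer and Greenfeld \cite{GG} constructed a group with a non-abelian free subgroup in which a random element is torsion with probability tending to one.

The question for semigroups in solvable groups was raised by Aoun and Mallahi-Karai \cite{AMK}, and theirs is the work closest to ours. They treat finitely supported walks on $\Aff(K)^2$, $K$ a field, whose two coordinates have the same linear part. They show that eventual freeness is equivalent to transience of this linear part. Independent walks are left there for future work.

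\medskip
\noindent\textbf{The independent model.}
We take independent walks, on an arbitrary finitely generated elementary amenable group. This raises two difficulties. First, one walk may contract while the other expands, so freeness can fail with probability bounded away from zero. Second, affine quotients no longer suffice. For instance, every subgroup of finite index in $A_5\wr\Z$ contains the perfect base group, so all its images in $\Aff(K)$ are cyclic.

\medskip
\noindent\textbf{Results and structure of the paper.}
We say that $\langle g_1,\dots,g_k\rangle_+$ is \emph{free} if distinct non-empty positive words in $g_1,\dots,g_k$ define distinct elements. A pair $(g,h)$ is \emph{free up to inversion} if $\langle g,h\rangle_+$ or $\langle g,h^{-1}\rangle_+$ is free.

Given a probability measure $\mu$ on a group $G$, let $L_n=X_n\cdots X_1$, where the $X_i$ are independent with law $\mu$. We write $L_n'$, or $L_{n,1},\dots,L_{n,k}$, for independent copies of this walk. We call $\mu$ \emph{adapted} if its support generates $G$ as a group. We call it \emph{admissible} if moreover $\mu^{*n}(e)>0$ for all large $n$. This covers all adapted measures with $\mu(e)>0$, and all irreducible aperiodic walks.

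\begin{theorem}[Probabilistic Rosenblatt--Chou theorem]\label{thm.main}
Let $G$ be a finitely generated elementary amenable group that is not virtually nilpotent. Then $G$ has a normal subgroup $H$ of finite index $m$ such that the following hold for every admissible probability measure $\mu$ on $G$.
\begin{enumerate}
\item[i.] There is $C>0$ such that, for all $n\ge1$,
\[
\p\bigl(\langle L_n,L_n'\rangle_+\text{ is free}\bigr)\ge\frac1{2m^2}-\frac C{\sqrt n}.
\]
\item[ii.] Almost surely,
\[
\limsup_{N\to\infty}\frac1N\#\{n\le N:\langle L_n,L_n'\rangle_+\text{ is free}\}\ge\frac1{2m^2}.
\]
\item[iii.] Almost surely, the set of times $n$ at which $L_n,L_n'\in H$ and $(L_n,L_n')$ is not free up to inversion has density zero.
\end{enumerate}
For admissible measures on $H$, the same statements hold with $m=1$.
\end{theorem}

\begin{remark}\label{rem.sharp}
The constant $1/(2m^2)$ is attained for $m=1$ and $m=2$, and the order of the error term is optimal; see Example \ref{ex.sharp}. In particular, no general theorem can give freeness with probability tending to one, even on a subgroup of finite index.
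\end{remark}

Together with \cite{Aoun}, this gives a dichotomy for all linear groups.

\begin{corollary}[Probabilistic alternative for semigroups]\label{cor.alt}
Let $G$ be finitely generated, and either elementary amenable or linear over some field. Let $\mu$ be a probability measure whose support is finite, contains $e$, and generates $G$ as a semigroup. Then
\[
\liminf_{n\to\infty}\p\bigl(\langle L_n,L_n'\rangle_+\text{ is free}\bigr)>0
\]
if and only if $G$ is not virtually nilpotent.
\end{corollary}

The following notion replaces the absolute value of the linear part of an affine map.

\begin{definition}\label{def.focal}
A non-zero homomorphism $\chi:H\to\R$ is \emph{focal} if $H$ acts without a global fixed point on a non-empty metric space $(Y,d)$ in such a way that
\[
d(gx,gy)=e^{-\chi(g)}d(x,y)\qquad(g\in H,\ x,y\in Y),
\]
and either $Y$ is complete and ultrametric, or $Y=\C$ and $H$ acts by complex affine maps. It is \emph{affine} if $Y$ can be taken to be $\C$ or a non-archimedean local field, with $H$ acting by affine maps.
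\end{definition}

The subgroup $H$ of Theorem \ref{thm.main} has a focal character, and an affine one if $G$ is virtually solvable (Proposition \ref{prop.focal}). The next theorem therefore applies to it.

\begin{theorem}[Eventual freeness]\label{thm.eventual}
Let $\chi$ be a focal character of a group $H$, let $\mu$ be a finitely supported adapted probability measure on $H$, and let $k\ge2$. Put $\lambda=\int\chi\,d\mu$ and $\Gamma_n=\langle L_{n,1},\dots,L_{n,k}\rangle_+$.
\begin{enumerate}
\item[i.] Almost surely, for all large $n$, if $|\chi(L_n)|$ and $|\chi(L_n')|$ both exceed $\log3$, then $\langle L_n,(L_n')^{\eps}\rangle_+$ is free, where $\eps=\pm1$ is the sign of $\chi(L_n)\chi(L_n')$.
\item[ii.] If $\lambda\ne0$, then $\p(\Gamma_n\text{ is not free})$ decays exponentially. Hence $\Gamma_n$ is almost surely eventually free.
\item[iii.] If $\lambda=0$, then $\liminf_n\p(\Gamma_n\text{ is free})>0$.
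\item[iv.] If $\lambda=0$ and $\chi$ is affine, then $\liminf_n\p(\Gamma_n\text{ is free})\ge2^{1-k}$. Moreover the growth rate $\lim_j|\{L_{n,1},\dots,L_{n,k}\}^j|^{1/j}$ tends to $k$ in probability.
\end{enumerate}
\end{theorem}

By ii., once a finite generating support in $H$ is fixed, eventual freeness holds for all weights outside a hyperplane. The bound $2^{1-k}$ in iv.\ is optimal (Example \ref{ex.sharp}).

\begin{corollary}[Rank criterion]\label{cor.rank}
Suppose that $H$ has three linearly independent focal characters. Then, for every finitely supported adapted measure on $H$, almost surely $(L_n,L_n')$ is free up to inversion for all large $n$.
\end{corollary}

For solvable matrix groups over number fields these criteria are also necessary. Write $\Fit(H)$ for the largest nilpotent normal subgroup of $H$.

\begin{theorem}[Freeness and transience modulo the Fitting subgroup]\label{thm.triangular}
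Let $H$ be a finitely generated group of upper triangular matrices over a number field, not virtually nilpotent. Let $\mu$ be finitely supported and adapted, and consider the image of $(L_n)$ in the abelian group $A=H/\Fit(H)$.
\begin{enumerate}
\item[i.] If this walk is transient, then almost surely $(L_n,L_n')$ is free up to inversion for all large $n$.
\item[ii.] If it is recurrent, then almost surely the set of times at which $(L_n,L_n')$ is not free up to inversion is infinite and has density zero.
\end{enumerate}
\end{theorem}

By the theorems of Auslander--Swan and Mal'cev, every polycyclic group has a subgroup of finite index that is triangular over a number field. So the dichotomy found in \cite{AMK} for correlated affine walks holds, up to inversion, for independent walks on a finite-index subgroup of every polycyclic group of exponential growth.

\begin{remark}
We do not decide the freeness of a pair on which every focal character takes opposite signs. In particular, we do not find the exact limiting probability for centered walks in higher rank. Already in $\Aff(\Q)$ this runs into the two-generator freeness problem studied in \cite{CHK}.
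\end{remark}

\noindent\textit{Scheme of the proof.}

\medskip
\noindent\textbf{Algebraic part: a universal contraction mechanism.}
Section \ref{sec.prelim} provides a focal character on a subgroup of finite index. It comes either from an affine quotient or from the Bieri--Neumann--Strebel invariant. In the second case the space $Y$ is a completion of the group itself.

\medskip
\noindent\textbf{Probabilistic part: escape without moments.}
Two strong contractions with distinct fixed points play ping--pong. Two independent walks contract in the same direction at least half of the time, by the Cauchy--Schwarz inequality. A common fixed point would place one walk in a subgroup of infinite index determined by the other. This proves Theorem \ref{thm.main} in Section \ref{sec.main}.

\medskip
\noindent\textbf{Eventual separation of fixed points.}
The last argument gives a bound $O(n^{-1/2})$, which is not summable. In \cite{AMK}, a common fixed point is a return to the diagonal subgroup, and is excluded by the local contraction of \cite{BBE} and the product formula. Neither this reduction nor a product formula is available here. In Section \ref{sec.eventual} we show instead that a common fixed point forces three coincidences, up to logarithmic errors: both walks $\chi(L_n)$ and $\chi(L_n')$ end near zero, and their running maxima agree. Each costs about $n^{-1/2}$.

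\section{Algebraic and probabilistic preliminaries}\label{sec.prelim}

Throughout, $T=\log3$. The letters $C,c$ denote positive constants that may depend on the group, the action, the measure and $k$, but not on $n$. We write $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Similarities and ping--pong}

Let $\chi$ be a focal character of $H$, with space $Y$. By Banach's theorem, every $g$ with $\chi(g)\neq0$ has a unique fixed point $p(g)$.

\begin{lemma}\label{lem.stab}
The stabilizer of every point of $Y$ has infinite index in $H$. Hence $\chi$ remains focal (or affine) on every subgroup of finite index.
\end{lemma}

\begin{proof}
Choose $g$ with $\chi(g)\ne0$. Each point of a finite orbit is fixed by a positive power of $g$, so it equals $p(g)$. A finite orbit would thus be a global fixed point.
\end{proof}

\begin{lemma}[Ping--pong]\label{lem.pingpong}
\begin{enumerate}
\item If $g_1,\dots,g_k$, $k\ge2$, map a non-empty set $B$ into itself with pairwise disjoint images, then $\langle g_1,\dots,g_k\rangle_+$ is free.
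\item If $\chi(g),\chi(h)$ are both $>T$ or both $<-T$, and $p(g)\ne p(h)$, then $\langle g,h\rangle_+$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cancel the common prefix in a relation. Two words with different first letters send $B$ to disjoint sets. A non-empty word sends $B$ to a proper subset, so it is not the identity.

(2) Inverting all generators preserves freeness, so assume $\chi(g),\chi(h)>T$. Let $r=d(p(g),p(h))$, and let $B$ be the union of the two disjoint open balls of radius $r/2$ about $p(g)$ and $p(h)$. Every point of $B$ is within $3r/2$ of both centres. Hence $g$ maps $B$ into the first ball and $h$ maps $B$ into the second.
\end{proof}

\subsection{Focal characters of elementary amenable groups}

We need the following structural input.

\begin{proposition}\label{prop.focal}
Let $G$ be finitely generated, elementary amenable and not virtually nilpotent. Then some normal subgroup of finite index has a focal character. If $G$ is virtually solvable, this character can be taken affine.
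\end{proposition}

We use three known results. For a finitely generated group $\Gamma$, let $\Sigma^1(\Gamma)$ be the set of non-zero homomorphisms $\chi:\Gamma\to\R$ for which $\{\chi\ge0\}$ spans a connected subgraph of the Cayley graph. This set does not depend on the finite generating set.
\begin{itemize}
\item[(O)] \cite[Proposition 3.1]{Osin} A group $G$ as in Proposition \ref{prop.focal} has a normal subgroup $N$ with $G/N$ virtually polycyclic, such that $G/N$ has exponential growth or $N$ is not finitely generated.
\item[(GB)] (\cite{Groves}; \cite[\S\S4--5]{Bre}) A finitely generated solvable group that is not virtually nilpotent has a subgroup of finite index with a homomorphism to $\Aff(K)$, for some field $K$, whose image is not virtually nilpotent.
\item[(BNS)] (\cite[Theorem B1]{BNS}; \cite[Theorem A4.1]{Str}) A subgroup $N\supset[\Gamma,\Gamma]$ is finitely generated if and only if every non-zero homomorphism $\Gamma\to\R$ vanishing on $N$ lies in $\Sigma^1(\Gamma)$.
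\end{itemize}

Fix a Cayley graph of $\Gamma$, with edges $\{g,gs\}$, and a non-zero homomorphism $\chi$. Let $\kappa(g,h)$ be the supremum, over all paths from $g$ to $h$, of the minimum of $\chi$ along the path. It is finite and symmetric, and
\begin{equation}\label{eq.kappa}
\kappa(g,g'')\ge\min\{\kappa(g,g'),\kappa(g',g'')\},\qquad \kappa(fg,fh)=\chi(f)+\kappa(g,h).
\end{equation}
Suppose that $t$ is a generator with $\chi(t)>0$. Then
\begin{equation}\label{eq.criterion}
\kappa(t^j,gt^j)\underset{j\to\infty}{\longrightarrow}\infty\ \text{ for all }g\in\Gamma\quad\Longrightarrow\quad\chi\in\Sigma^1(\Gamma).
\end{equation}
Indeed, if $\chi(g)\ge0$ and $j$ is large, one can go from $e$ to $t^j$, then to $gt^j$, then to $g$, without leaving $\{\chi\ge0\}$.

The next lemma is a metric version of Brown's description of $\Sigma^1$ by actions on trees \cite{Brown}; compare \cite[\S6]{Bre}.

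\begin{lemma}\label{lem.ultra}
A non-zero homomorphism $\chi:\Gamma\to\R$ that is not in $\Sigma^1(\Gamma)$ is focal.
\end{lemma}

\begin{proof}
For $g\ne h$ put $d(g,h)=e^{-\kappa(g,h)}$. By \eqref{eq.kappa}, this defines an ultrametric on $\Gamma$, and left multiplication by $f$ scales it by $e^{-\chi(f)}$. The action extends to the completion $Y$. Let $t$ be a generator with $\chi(t)>0$, so that $t^j\to p(t)$ in $Y$. A global fixed point would equal $p(t)$. We would then have $d(t^j,gt^j)\to0$ for every $g$, and \eqref{eq.criterion} would give $\chi\in\Sigma^1(\Gamma)$.
\end{proof}

To pass from nilpotent to abelian quotients we use the lower central series $\gamma_1=H$, $\gamma_{i+1}=[\gamma_i,H]$. For other results on kernels of maps to nilpotent groups, see \cite{Osin,Kli}.

\begin{lemma}\label{lem.lcs}
If $[H,H]$ is finitely generated, then so is $\gamma_i$ for every $i\ge2$.
\end{lemma}

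\begin{proof}
Suppose that $\Gamma=\gamma_i$ is finitely generated, with $i\ge2$. Let $\chi:\Gamma\to\R$ be a non-zero homomorphism vanishing on $\gamma_{i+1}$. By (BNS) it suffices to show that $\chi\in\Sigma^1(\Gamma)$.

The commutator map $\gamma_{i-1}\times H\to\gamma_i/\gamma_{i+1}$ is bimultiplicative, and its image generates. So there are $x\in\gamma_{i-1}$, $y\in H$ and $\eta>0$ such that $z_q=[x^q,y^q]\in\Gamma$ satisfies $\chi(z_q)=-q^2\eta$ for all $q\geq1$.

Conjugation by $f\in\{x^{\pm1},y^{\pm1}\}$ is an automorphism of $\Gamma$. It preserves $\chi$, and sends adjacent vertices to vertices at bounded distance. Hence there is a constant $D$ with
\[
\kappa(fgf^{-1},fhf^{-1})\ge\kappa(g,h)-D\qquad(g,h\in\Gamma).
\]
Conjugation by $z_q$ is a composition of $4q$ such automorphisms. With $t=z_q^{-1}$, \eqref{eq.kappa} gives
\[
\kappa(gt,ht)=\chi(t)+\kappa(z_qgz_q^{-1},z_qhz_q^{-1})\ge\kappa(g,h)+q^2\eta-4qD.
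\]
For large $q$ it follows that $\kappa(t^j,gt^j)\ge\kappa(e,g)+j$. Adding $t$ to the generating set can only increase $\kappa$, so \eqref{eq.criterion} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.focal}]
By Lemma \ref{lem.stab} we need not worry about normality.

Suppose first that $G$ is virtually solvable. Apply (GB) to a solvable subgroup of finite index; we may take $K$ finitely generated. The image has no fixed point, since it is not abelian. Some linear part $a(g)$ is not a root of unity, since the image is not virtually abelian. By \cite[Lemma 4.1]{Tits}, $K$ embeds in a local field in which $|a(g)|\ne1$. Then $-\log|a(\cdot)|$ is an affine focal character.

In general, take $N$ as in (O). If $G/N$ has exponential growth, apply the first case to $G/N$. Otherwise $G/N$ is virtually nilpotent, by the Milnor--Wolf theorem, and $N$ is not finitely generated. Choose $H\supset N$ of finite index with $H/N$ nilpotent. Then $\gamma_i\subset N$ for some $i\ge2$, and $N/\gamma_i$ is finitely generated. So $\gamma_i$ is not finitely generated, and by Lemma \ref{lem.lcs} neither is $[H,H]$. Now (BNS) and Lemma \ref{lem.ultra} give a focal character of $H$.
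\end{proof}

\subsection{Escape estimates for admissible measures}

Let $\mu$ be an admissible measure on a finitely generated group $G$, and let $G^+$ be the semigroup generated by its support. Every finite subset of $G^+$ lies in $\supp\mu^{*q}$ for all large $q$.

The first estimate is known for lazy symmetric finitely supported measures \cite{MP,Toi}. We give the usual argument by a Nash inequality, in the generality we need.

\begin{lemma}\label{lem.escape}
We have $\p(L_n\in P)\le Cn^{-1/2}$, uniformly over all subgroups $P$ of infinite index.
\end{lemma}

\begin{proof}
Choose a finite generating set $F\subset\supp\mu\setminus\{e\}$. Choose $q$ and $\theta>0$ such that $\nu=\mu^{*q}$ is at least $\theta$ on $F\cup\{e\}$. On $\ell^2(G/P)$, let $Qf=\sum_g\nu(g)\,gf$ and $\mathcal E(f)=\sum_{s\in F}\|sf-f\|_2^2$. Then
\[
\|f\|_2^2-\|Qf\|_2^2=\tfrac12\sum_{g,g'}\nu(g)\nu(g')\|gf-g'f\|_2^2\ge\theta^2\mathcal E(f).
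\]
Let $f$ be a probability vector. Sum the increments of $f^2$ along an infinite simple path of the Schreier graph, starting at a maximum of $f$. By Cauchy--Schwarz, $\|f\|_\infty^2\le2\mathcal E(f)^{1/2}\|f\|_2$. Since $\|f\|_2^2\le\|f\|_\infty$, we get $\mathcal E(f)\ge\|f\|_2^6/4$.

Thus $u_j=\|Q^j\delta_P\|_2^2$ satisfies $u_{j+1}\le u_j-\theta^2u_j^3/4$. Hence $u_{j+1}^{-2}\ge u_j^{-2}+\theta^2/2$, and $u_j\le Cj^{-1/2}$. The same holds for the adjoint $Q^*$. Finally,
\[
\p(L_n\in P)\le\|Q^j\delta_P\|_2\,\|(Q^*)^j\delta_P\|_2,\qquad j=\lfloor n/2q\rfloor.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.LO}
Let $H$ be a normal subgroup of finite index $m$, and let $\chi:H\to\R$ be a non-zero homomorphism. Then $\p(L_n\in H,\ |\chi(L_n)|\le T)\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
Let $H_0$ be the subgroup generated by $G^+\cap H$. If $v,v'\in G^+$ and $vH=v'H$, then $w=v^{2m-1}\in G^+$ satisfies $wv,wv'\in H_0$, so $vH_0=v'H_0$. The $G^+$-orbit of the base point of $G/H_0$ therefore has at most $m$ elements. Being finite, it is $G$-invariant. Hence $H_0=H$.

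There are finitely many characters $h\mapsto\chi(fhf^{-1})$ with $f\in G$, and none vanishes on $G^+\cap H$. A suitable product of positive powers thus gives $g\in G^+\cap H$ with $|\chi(fgf^{-1})|>2T$ for all $f\in G$.

Choose $q$ and $\theta>0$ with $\mu^{*q}\ge\theta(\delta_e+\delta_g)$. Cut the walk into blocks of length $q$. We may realize each block, with probability $2\theta$, as a fair coin toss between $e$ and $g$. Condition on everything except the outcomes $\xi_1,\dots,\xi_N\in\{0,1\}$ of these tosses. Then
\[
L_n=\Bigl(\prod_if_ig^{\xi_i}f_i^{-1}\Bigr)w
\]
with fixed $f_i,w\in G$. So $L_n\in H$ if and only if $w\in H$, and in that case $\chi(L_n)=\chi(w)+\sum_i\xi_i\chi(f_igf_i^{-1})$. By the Littlewood--Offord inequality of Erd\H os \cite{Erd}, this sum lies in $[-T,T]$ with probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$. It remains to average over $N$, which is binomial with parameters $\lfloor n/q\rfloor$ and $2\theta$.
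\end{proof}

\subsection{Centered random walks on the line}

\begin{lemma}\label{lem.line}
Let $(S_n)$ be a real random walk with $S_0=0$ and bounded centered steps of variance $\sigma^2>0$. Let $M_n=\max_{0\le j\le n}S_j$. For $\ell\ge1$ and intervals $I,J$ of length at most $\ell$,
\[
\p(S_n\in J)\le\frac{C\ell}{\sqrt n},\qquad\p(M_n\in I)\le\frac{C\ell}{\sqrt n},\qquad\p(S_n\in J,\ M_n\in I)\le\frac{C\ell^2}n,
\]
where $C$ depends only on the step law.
\end{lemma}

\begin{proof}
The first bound follows from the Berry--Esseen theorem. For the others we may assume $n\ge2$ and $\ell\le\sqrt n$.

Let $\tau$ be the exit time from $[-\sqrt n,\ell]$. By optional stopping, the walk exits at the bottom with probability at most $C\ell/\sqrt n$, and $\sigma^2\E\tau=\E S_\tau^2\le C\ell\sqrt n$. Hence $\p(M_n\le\ell)\le C\ell/\sqrt n$.

Put $h=\lfloor n/2\rfloor$. If the maximum is attained in $[h,n]$, then $M_n$ is the sum of $S_h$ and an independent variable, and the first bound applies. If it is attained earlier and $M_n\in I$, then the walk reaches $[\inf I,\infty)$ before time $h$, and rises by at most $\ell$ during the next $n-h$ steps. This proves the second bound.

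For the third bound, suppose first that the maximum is attained in $[0,h]$. Then $M_h\in I$, and given the first $h$ steps the event $S_n\in J$ has probability at most $C\ell/\sqrt n$. If it is attained in $[h,n]$, then $\max_{h\le j\le n}(S_j-S_n)\in I-J$. This variable depends only on the last $n-h$ steps, and has the law of the maximum of $-S$ over $n-h$ steps. Given these steps, $S_n\in J$ again has probability at most $C\ell/\sqrt n$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

The proof applies to any finitely generated group $G$ with a normal subgroup $H$ of finite index $m$ that has a focal character $\chi$. Proposition \ref{prop.focal} provides such a subgroup, and the last sentence of the theorem is the case $G=H$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\pi_n^\pm=\p(L_n\in H,\ \pm\chi(L_n)>T)$. The projected walk on $G/H$ is irreducible and aperiodic, so it tends to the uniform measure exponentially fast. With Lemma \ref{lem.LO} this gives
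\[
\pi_n^++\pi_n^-\ge\frac1m-\frac C{\sqrt n}.
\]
Let $I_n$ be the indicator of the event that $L_n,L_n'\in H$ and that $\chi(L_n),\chi(L_n')$ are both $>T$ or both $<-T$. Then
\begin{equation}\label{eq.CS}
\E I_n=(\pi_n^+)^2+(\pi_n^-)^2\ge\tfrac12(\pi_n^++\pi_n^-)^2\ge\frac1{2m^2}-\frac C{\sqrt n}.
\end{equation}

Let $Z_n$ be the union of the following three events:
\begin{itemize}
\item $L_n\in H$ and $|\chi(L_n)|\le T$;
\item $L_n'\in H$ and $|\chi(L_n')|\le T$;
\item $L_n,L_n'\in H$, $\chi(L_n')\ne0$, and $L_n$ fixes $p(L_n')$.
\end{itemize}
Given $L_n'$, the last event places $L_n$ in a subgroup of infinite index, by Lemma \ref{lem.stab}. So Lemmas \ref{lem.escape} and \ref{lem.LO} give $\p(Z_n)\le Cn^{-1/2}$.

Outside $Z_n$, Lemma \ref{lem.pingpong} shows that the pair is free up to inversion whenever $L_n,L_n'\in H$, and that $\langle L_n,L_n'\rangle_+$ is free whenever $I_n=1$. With \eqref{eq.CS} this proves i.

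Since $\sum_n\p(Z_n)/n<\infty$, almost surely $\sum_n\mathbf 1_{Z_n}/n<\infty$. By Kronecker's lemma, the times at which $Z_n$ occurs have density zero. This proves iii.

For ii.\ it remains to bound $\rho=\limsup_N\frac1N\sum_{n\le N}I_n$ from below. By Fatou's lemma and \eqref{eq.CS}, $\E\rho\ge1/(2m^2)$. Cut the increments of each walk into excursions between successive visits to $H$. The pairs formed by the $i$-th excursions of the two walks are independent and identically distributed. The product of the increments of an excursion lies in $H$, and $\chi$ is a homomorphism to an abelian group. Permuting finitely many excursions therefore changes $I_n$ for only finitely many $n$. By the Hewitt--Savage law, $\rho$ is almost surely constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.alt}]
A virtually nilpotent group has polynomial growth, so it contains no free pair. Suppose $G$ is not virtually nilpotent. If $G$ is elementary amenable, in particular if it is virtually solvable, apply Theorem \ref{thm.main}. Otherwise $G$ is linear and not virtually solvable. Then $L_n,L_n'$ generate a non-abelian free group with probability tending to one, by \cite[Theorem 1.1]{Aoun}.
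\end{proof}

\begin{example}\label{ex.sharp}
The lamplighter group $H=(\Z/2\Z)\wr\Z$ is generated by the maps $z\mapsto tz$ and $z\mapsto z+1$ of $\mathbf F_2((t))$. The resulting affine focal character $\chi$ is a multiple of the projection to $\Z$. If $\chi(g)\chi(h)\le0$, some non-empty positive word in $g,h$ lies in the base group. It has order at most two, so $\langle g,h\rangle_+$ is not free. For $\mu$ symmetric, admissible and finitely supported, the local limit theorem then gives
\[
\p\bigl(\langle L_n,L_n'\rangle_+\text{ is free}\bigr)\le\tfrac12\,\p(\chi(L_n)\ne0)^2\le\frac12-\frac c{\sqrt n}
\]
for large $n$. Likewise, $k$ walks are free with probability at most $2^{1-k}$. The same obstruction occurs in every subgroup of finite index.

Now let $G=(\bigoplus_\Z\Z/2\Z)\rtimes D_\infty$, which contains $H$ with index $m=2$. Every element outside $H$ has finite order. For symmetric admissible $\mu$, the probability of freeness therefore tends to $\frac18=\frac1{2m^2}$.
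\end{example}

\section{Proof of Theorems \ref{thm.eventual} and \ref{thm.triangular}}\label{sec.eventual}

Let $H,\chi,\mu$ be as in Theorem \ref{thm.eventual}, and put $\Sigma=\supp\mu$. Fix $o\in Y$, with $o=0$ in the affine case. Multiply $d$ by a constant so that $d(o,s^{\pm1}o)\le1$ for $s\in\Sigma$. Set
\[
D=\max_{s\in\Sigma}|\chi(s)|,\qquad S_n=\chi(L_n),\qquad M_n=\max_{0\le j\le n}S_j .
\]
The points $X_n\cdots X_{j+1}o$ form a chain from $o$ to $L_no$, whose links have length at most $e^{S_j-S_n}$. Hence
\begin{equation}\label{eq.upper}
d(o,L_no)\le ne^{M_n-S_n},\qquad\text{and}\qquad d(o,L_no)\le e^{M_n-S_n}\ \text{ if $Y$ is ultrametric.}
\end{equation}
Theorem \ref{thm.anti} of the appendix states that, for $u,t\ge0$ and $x,y\in Y$ with $d(o,x)\le e^u$,
\begin{equation}\label{eq.anti}
\p\bigl(M_n\ge u+t,\ d(L_nx,y)\le e^{u-S_n}\bigr)\le Ce^{-ct}.
\end{equation}
The element $L_n^{-1}$ has the law of the $n$-th step of the walk driven by $\check\mu(g)=\mu(g^{-1})$. This measure satisfies the same hypotheses, with drift $-\lambda$. We may therefore pass to inverses in estimates at a fixed time.

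\subsection{Eventual separation of fixed points}

Put $\ell=K_0\log n$, where $K_0\ge2$ is so large that the right side of \eqref{eq.anti} is $O(n^{-3})$ at $t=\ell$, for both $\mu$ and $\check\mu$. We first show that \eqref{eq.upper} is nearly an equality.

\begin{lemma}\label{lem.size}
Outside an event of probability $O(n^{-2})$,
\[
M_n\ge\ell\quad\Longrightarrow\quad\log d(o,L_no)\ge M_n-S_n-\ell-1.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq.anti} with $x=y=o$ and $t=\ell$, for each integer $u\in[0,Dn]$. Outside the union of these events, take $u=\lfloor M_n-\ell\rfloor$.
\end{proof}

\begin{proposition}[Eventual separation]\label{prop.sep}
For $n\ge2$,
\[
\p\bigl(|\chi(L_n)|>T,\ |\chi(L_n')|>T,\ p(L_n)=p(L_n')\bigr)\le C\frac{(\log n)^3}{n^{3/2}}.
\]
\end{proposition}

\begin{proof}
After passing to inverses, it suffices to bound the probability of
\[
E_n=\{S_n>T,\ S_n'>T,\ p(L_n)=p(L_n')\},
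\]
where each of the two independent walks is driven by $\mu$ or $\check\mu$. We may assume that $n$ is large. If $L_nx=x$ and $S_n>T$, then $d(x,L_no)\le d(o,x)/3$, so
\begin{equation}\label{eq.fixed}
\tfrac23\,d(o,x)\le d(o,L_no)\le\tfrac43\,d(o,x).
\end{equation}

\medskip
\noindent\textit{Both endpoints are small.}
Fix $x\in Y$ and put $u=\log^+d(o,x)$. Suppose that $L_nx=x$ and $S_n\ge2\ell$. By \eqref{eq.upper} and \eqref{eq.fixed},
\[
u\le M_n-S_n+\log(3n/2)\le M_n-\ell.
\]
By \eqref{eq.anti} with $y=x$, this has probability $O(n^{-3})$, uniformly in $x$. Condition on $L_n'$ and take $x=p(L_n')$; then exchange the two walks. Up to probability $O(n^{-3})$, the event $E_n$ thus implies $S_n,S_n'\in[0,2\ell]$.

If $\lambda\ne0$, this is exponentially unlikely by Hoeffding's inequality, and we are done. Assume $\lambda=0$. The steps of $S_n$ have positive variance, since $\Sigma$ generates $H$ and $\chi\neq0$.

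\medskip
\noindent\textit{The maxima agree.}
Discard the exceptional events of Lemma \ref{lem.size} for both walks. If $S_n\in[0,2\ell]$, that lemma and \eqref{eq.upper} give
\[
\bigl|\log^+d(o,L_no)-M_n\bigr|\le3\ell+1,
\]
the lower bound on $\log^+d(o,L_no)$ being trivial when $M_n<\ell$. The same holds for $L_n'$. On $E_n$, the distances $d(o,L_no)$ and $d(o,L_n'o)$ agree up to a factor $2$, by \eqref{eq.fixed}. Hence $|M_n-M_n'|\le8\ell$.

Condition on the second walk, and let $I$ range over intervals of length $16\ell$. Lemma \ref{lem.line} gives
\[
\p(E_n)\le O(n^{-2})+\p(S_n'\in[0,2\ell])\,\sup_I\p(S_n\in[0,2\ell],\ M_n\in I)\le\frac{C\ell^3}{n^{3/2}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.eventual}}

Part i.\ follows from Proposition \ref{prop.sep}, the Borel--Cantelli lemma and Lemma \ref{lem.pingpong}(2). For the other parts write $g_i=L_{n,i}$, and let $S^{(i)},M^{(i)}$ be the values of $S_n,M_n$ for the $i$-th walk.

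\begin{proof}[Proof of ii.\ and iii.]
Passing to inverses, assume $\lambda\ge0$. Put $w=\lambda n/4$ if $\lambda>0$, and $w=\sqrt n$ if $\lambda=0$. Consider the event
\[
F_n=\{S^{(i)}\ge3w\text{ and }M^{(i)}-S^{(i)}\le w\text{ for all }i\le k\}.
\]
If $\lambda>0$, its complement has exponentially small probability by Hoeffding's inequality. If $\lambda=0$, its probability has a positive limit by Donsker's theorem.

Let $B$ be the closed ball of radius $R=2ne^w$ about $o$. On $F_n$, \eqref{eq.upper} gives $d(o,g_io)\le R/2$, so $g_iB\subset B$ for large $n$. Suppose that $g_iB$ meets $g_jB$, where $i\ne j$ and $S^{(i)}\le S^{(j)}$. Then, for large $n$,
\[
d(g_io,g_jo)\le2Re^{-S^{(i)}}\le e^{2w-S^{(i)}},\qquad M^{(i)}\ge3w.
\]
Condition on $g_j$ and apply \eqref{eq.anti} with $x=o$, $y=g_jo$, $u=2w$ and $t=w$. This event has probability at most $Ce^{-cw}$. By Lemma \ref{lem.pingpong}(1),
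\[
\p(\Gamma_n\text{ is free})\ge\p(F_n)-Ck^2e^{-cw}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of iv.]
Write $g_i(z)=a_iz+b_i$ and $\beta_i=\log|b_i|$. By \eqref{eq.upper}, Lemmas \ref{lem.size} and \ref{lem.line}, and Donsker's theorem, $(S^{(i)},\beta_i)/\sqrt n$ converges in law to $(W_1,\max_{[0,1]}W-W_1)$, where $W$ is a driftless Brownian motion. This law has a density.

The translation part of a word $g_{i_1}\cdots g_{i_r}$ is
\[
\sum_{j=1}^ra^{\alpha_j}b_{i_j},
\]
where $\alpha_j\in\N^k$ counts the letters before position $j$, and $a^\alpha=\prod_ia_i^{\alpha(i)}$. Note that $|\alpha_j|=j-1$. So the difference of the translation parts of two words is a sum of terms $\pm a^\alpha b_i$, with distinct pairs $(\alpha,i)$ and at most two terms for each value of $|\alpha|$. The term at the first position where the words have different letters does not cancel.

For distinct pairs $(\alpha,i)$ and $(\alpha',i')$, the difference $\log|a^\alpha b_i|-\log|a^{\alpha'}b_{i'}|$ is a non-zero linear form in the variables $S^{(j)},\beta_j$. Hence, for every fixed $N$, the following holds with probability tending to one:
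\begin{itemize}
\item[$(*_N)$] the numbers $\log|a^\alpha b_i|$ with $|\alpha|\le N$ differ pairwise by at least $n^{1/4}$.
\end{itemize}
Under $(*_N)$ and for large $n$, any signed sum of distinct such terms has absolute value at least half that of its largest term.

\medskip
\noindent\textit{Freeness.}
Fix $\eps>0$ and $N\ge3/\eps^2$. Suppose that $(*_N)$ holds, and that $S^{(i)}\ge\eps\sqrt n$ and $|\beta_i|\le\sqrt n/\eps$ for all $i$. No non-empty word is the identity, since $\chi$ is positive on it.

Take two words with different first letters, and consider the difference of their translation parts. It contains a term $\pm b_i$, so the terms with $|\alpha|\le N$ contribute at least $\frac12e^{-\sqrt n/\eps}$ in absolute value. The other terms contribute at most
\[
2\sum_{j>N}e^{\sqrt n/\eps-j\eps\sqrt n}\le e^{-2\sqrt n/\eps}
\]
for large $n$. The difference is therefore non-zero, and $\Gamma_n$ is free.

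The probability of our assumptions tends to $2^{-k}$ as $n\to\infty$ and then $\eps\to0$. The same argument for the inverses applies on a disjoint event. This gives the bound $2^{1-k}$.

\medskip
\noindent\textit{Growth rate.}
Fix $\eps>0$ and $N$, and put $r=\lceil(kN^{2/3}+4)/\eps^2\rceil$. Consider the conditions
\[
(*_{kN+2r}),\qquad\eps\sqrt n\le|S^{(i)}|\le\sqrt n/\eps,\qquad|\beta_i|\le\sqrt n/\eps\qquad(i\le k).
\]
They hold both for $(g_i)$ and for $(g_i^{-1})$, with probability tending to one as $n\to\infty$ and then $\eps\to0$. Inverting all generators preserves the growth rate. So we may assume $\sum_iS^{(i)}\ge0$ and, after relabelling, $S^{(1)}\ge\eps\sqrt n$.

Let $V$ be the set of words of length $kN$ in which each letter occurs $N$ times, and in which each letter occurs within $N^{2/3}$ of $j/k$ times in the prefix of length $j$, for every $j$. By Stirling's formula and Hoeffding's inequality, $|V|^{1/kN}\to k$ as $N\to\infty$. On each prefix and each suffix of a word of $V$, we have $\chi\ge-kN^{2/3}\sqrt n/\eps$.

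For $v\in V$ put $\tilde v=g_1^rvg_1^r$. All these words have the same linear part, of absolute value $e^{-h}\le\frac12$, say. Every prefix of $\tilde v$ has $\chi\ge0$. So $\tilde v$ maps the ball of radius $R=2(kN+2r)e^{\sqrt n/\eps}$ about $0$ into itself.

Every suffix of $\tilde v$ that starts inside $v$ has $\chi\ge4\sqrt n/\eps$. So for $v\ne v'$, the term at the first position where $\tilde v$ and $\tilde v'$ differ has absolute value at least $e^{3\sqrt n/\eps-h}$. Their translation parts then differ by at least half of this, which exceeds $2Re^{-h}$ for large $n$.

By Lemma \ref{lem.pingpong}(1), the words $\tilde v$ generate a free semigroup. The growth rate is thus at least $|V|^{1/(kN+2r)}$, which tends to $k$ as $N\to\infty$. It is always at most $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rank}]
Let $\chi_1,\chi_2,\chi_3$ be linearly independent focal characters. If one of them has non-zero drift, apply Theorem \ref{thm.eventual}.ii.

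Otherwise no non-trivial linear combination of them is constant on $\Sigma$, since it would vanish on $\Sigma$ and hence on $H$. Esseen's concentration inequality for non-degenerate walks in $\R^J$ \cite{Ess} then gives
\[
\p\bigl(|\chi_j(L_n)|\le T\text{ for all }j\in J\bigr)\le Cn^{-|J|/2},\qquad J\subset\{1,2,3\}.
\]
By independence, the probability that $\min\{|\chi_j(L_n)|,|\chi_j(L_n')|\}\le T$ for all three $j$ is $O(n^{-3/2})$. Conclude by the Borel--Cantelli lemma and Theorem \ref{thm.eventual}.i.
\end{proof}

\subsection{Proof of Theorem \ref{thm.triangular}}

The group $U=[H,H]$ consists of unipotent matrices over a number field. So it is torsion-free nilpotent, and its rational Mal'cev Lie algebra $\mathfrak u$ has finite dimension. Conjugation gives an action of the abelian group $H/U$ on
\[
\mathfrak v=\mathfrak u/[\mathfrak u,\mathfrak u]\simeq(U/[U,U])\otimes\Q.
\]
Let $\alpha_1,\dots,\alpha_s:H\to E^\times$ be its eigencharacters, where $E$ is a number field.

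\begin{lemma}\label{lem.fitting}
We have $\Fit(H)=\bigcap_i\ker\alpha_i$. Moreover:
\begin{enumerate}
\item $\Hom(A,\R)$ is spanned by focal characters of $H$;
\item if $x\in\Fit(H)$ and $y\in H$, then $\langle x,y\rangle_+$ is not free.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal subgroup $F=\bigcap_i\ker\alpha_i$ contains $U$, and acts on $\mathfrak v$ by commuting unipotent maps. The successive quotients of the lower central series of $\mathfrak u$ are quotients of tensor powers of $\mathfrak v$. So this series can be refined to one on whose quotients $F$ acts trivially. As $[F,F]\subset U$, the group $F$ is nilpotent. Conversely, let $x$ lie in a nilpotent normal subgroup. Then sufficiently long commutators $[x,[x,\dots,[x,u]]]$ with $u\in U$ are trivial. So $x$ is unipotent on $\mathfrak v$, and $x\in F$.

(1) Let $\alpha=\alpha_i$ be non-trivial, and choose $g_0$ with $\alpha(g_0)\ne1$. There is a non-zero homomorphism $\varphi:U\to E$ with $\varphi(gug^{-1})=\alpha(g)\varphi(u)$. Put $b(g)=\varphi([g,g_0])$. The identity $[gh,g_0]=g[h,g_0]g^{-1}[g,g_0]$ shows that $z\mapsto\alpha(g)z+b(g)$ is an action of $H$. An element $u\in U$ acts as the translation by $(1-\alpha(g_0))\varphi(u)$, so there is no global fixed point. Hence, for each place $v$ of $E$, the character $-\log|\alpha|_v$ is zero or focal.

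The $\alpha_i$ embed $A$ in a power of a group of $S$-units of $E$. By Dirichlet's $S$-unit theorem, the map $(\log|\alpha_i|_v)_{i,v}$ has finite kernel and discrete image on $A$. Its coordinates therefore span $\Hom(A,\R)$.

(2) The finitely generated subgroups of $\Fit(H)$ have bounded nilpotency class and bounded Hirsch length. So they have polynomial growth of degree at most some integer $q$. Consider the $R^{q+1}$ words
\[
x^{n_0}yx^{n_1}y\cdots x^{n_q}y=\Bigl(\prod_{j=0}^q(y^jxy^{-j})^{n_j}\Bigr)y^{q+1},\qquad1\le n_j\le R.
\]
They take only $O(R^q)$ values, so two of them coincide when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.triangular}]
The projected walk is recurrent if and only if it is centered and $A$ has rank at most two; see \cite[Proposition 2.5]{AMK}.

Suppose it is transient. By Lemma \ref{lem.fitting}(1), either some focal character has non-zero drift, or there are three linearly independent ones. Apply Theorem \ref{thm.eventual}.ii or Corollary \ref{cor.rank}.

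Suppose it is recurrent. Almost surely $L_n\in\Fit(H)$ infinitely often, and at these times the pair is not free up to inversion, by Lemma \ref{lem.fitting}(2). Since $H$ is not virtually nilpotent, $A$ is infinite, so there is a focal character $\chi$ factoring through $A$. It has zero drift. By Theorem \ref{thm.eventual}.i, all but finitely many bad times satisfy $\min\{|\chi(L_n)|,|\chi(L_n')|\}\le T$. This event has probability $O(n^{-1/2})$ by Lemma \ref{lem.line}. Kronecker's lemma gives density zero, as in Section \ref{sec.main}.
\end{proof}

\appendix
\section{Anti-concentration for random similarities}

We prove \eqref{eq.anti} by exchanging two words at certain record times of $(S_n)$. The idea of making independent choices at pivotal times is borrowed from Gou\"ezel \cite{Gou}. His argument needs two independent loxodromic elements, which a focal action does not have. Here the exchange may have no effect on points far from $o$, and the record times are used to bring the trajectory back near $o$.

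\medskip
\noindent\textbf{Setup.}
We keep the notation and the normalization of Section \ref{sec.eventual}. No assumption is made on the drift, and $Y$ need not be locally compact.

\begin{theorem}[Anti-concentration]\label{thm.anti}
There are $C,c>0$ such that, for all $n\ge1$, all $u,t\ge0$ and all $x,y\in Y$ with $d(o,x)\le e^u$,
\[
\p\bigl(M_n\ge u+t,\ d(L_nx,y)\le e^{u-S_n}\bigr)\le Ce^{-ct}.
\]
\end{theorem}

If $\chi\le0$ on $\Sigma$, then $M_n=0$ and there is nothing to prove. So fix $s\in\Sigma$ with $\chi(s)>0$. Let $B$ be the closed unit ball about $o$ if $Y$ is ultrametric, and let $B=Y$ if $Y=\C$.

\subsection*{Step 1. Two exchangeable words}

Since there is no global fixed point, some $s'\in\Sigma$ moves $p=p(s)$. Consider the distinct words $a=s's^q$ and $b=s^qs'$. As $q\to\infty$, we have $az\to s'p$ and $bz\to p$, uniformly for $z$ in the unit ball about $o$. If $Y=\C$, then moreover $az-bz$ does not depend on $z$. Fixing $q$ large, we obtain constants $0<\delta\le\Delta$ with
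\begin{equation}\label{eq.switch}
\delta\le e^{\chi(a)}d(az,bz)\le\Delta\qquad(z\in B).
\end{equation}
The two words have the same length $h=q+1$, the same value of $\chi$, and the same probability $\theta>0$.

\subsection*{Step 2. Pivots}

Fix $\Lambda$ so large that
\[
\Lambda>(h+1)D,\qquad e^\Lambda\ge2,\qquad4\Delta e^{D-\Lambda}\le\delta,\qquad\delta e^\Lambda>4.
\]
For $i\ge1$ let $\tau_i=\inf\{j:S_j\ge u+i\Lambda\}$. If $\tau_i<\infty$, then
\[
u+i\Lambda\le S_{\tau_i}=M_{\tau_i}<u+i\Lambda+D.
\]
Consequently $\tau_{i+1}>\tau_i+h$, whatever the $h$ steps after $\tau_i$ are. Also
\begin{equation}\label{eq.inB}
L_{\tau_i}x\in B.
\end{equation}
Indeed, in the ultrametric case \eqref{eq.upper} gives $d(o,L_jx)\le\max\{e^{M_j-S_j},e^{u-S_j}\}$, and this is at most $1$ for $j=\tau_i$.

Put $N=\lfloor t/\Lambda\rfloor-1$. We may assume $N\ge1$, by enlarging $C$. Call $i\in\{1,\dots,N\}$ a \emph{pivot} if $\tau_i<\infty$ and the word $X_{\tau_i+h}\cdots X_{\tau_i+1}$ is $a$ or $b$. Let $P$ be the number of pivots. Given the past at a finite time $\tau_i$, the index $i$ is a pivot with probability $2\theta$, and this is decided before $\tau_{i+1}$. The strong Markov property gives
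\begin{equation}\label{eq.pivots}
\E\bigl[2^{-P}\mathbf 1_{\{\tau_{N+1}\le n\}}\bigr]\le(1-\theta)^N.
\end{equation}

Consider the sequences $(X_1,\dots,X_n)$ with $\tau_{N+1}\le n$. Exchanging $a$ and $b$ at a pivot $i$ changes $S_j$ only for $\tau_i<j<\tau_i+h$. It therefore preserves the times $\tau_1,\dots,\tau_{N+1}$, the set of pivots and $S_n$. It also preserves the probability of the sequence. These exchanges partition the sequences into classes, each consisting of $2^P$ equally likely elements.

\subsection*{Step 3. Different choices give distant endpoints}

Let $L$ and $\tilde L$ be the walks given by two distinct sequences in one class. At times $j$ that are not strictly inside a pivot block, put
\[
\rho_j=e^{S_j}d(L_jx,\tilde L_jx).
\]
Then $\rho_0=0$, and $\rho$ does not change when both sequences apply the same letter or the same pivot word.

Consider a pivot $i$ at which they differ, say with $a$ for $L$ and $b$ for $\tilde L$. Put $z=L_{\tau_i}x$ and $\tilde z=\tilde L_{\tau_i}x$. Then $d(az,b\tilde z)$ differs from $d(az,bz)$ by at most $e^{-\chi(a)}d(z,\tilde z)$. By \eqref{eq.switch} and \eqref{eq.inB},
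\[
\delta e^{S_{\tau_i}}-\rho_{\tau_i}\le\rho_{\tau_i+h}\le\Delta e^{S_{\tau_i}}+\rho_{\tau_i}.
\]
Now let $i$ be the last pivot at which they differ. The upper bound, applied to the earlier pivots, gives
\[
\rho_{\tau_i}\le\sum_{i'<i}\Delta e^{u+i'\Lambda+D}\le2\Delta e^{u+(i-1)\Lambda+D}\le\frac\delta2e^{u+i\Lambda}.
\]
The lower bound then gives $\rho_n\ge\frac\delta2e^{u+i\Lambda}>2e^u$. In other words,
\[
d(L_nx,\tilde L_nx)>2e^{u-S_n}.
\]

\subsection*{Conclusion of the proof}

By Step 3, each class contains at most one sequence with $d(L_nx,y)\le e^{u-S_n}$. Since $M_n\ge u+t$ implies $\tau_{N+1}\le n$, \eqref{eq.pivots} yields
\[
\p\bigl(M_n\ge u+t,\ d(L_nx,y)\le e^{u-S_n}\bigr)\le(1-\theta)^N\le(1-\theta)^{t/\Lambda-2}.
\]
This proves Theorem \ref{thm.anti}.\qed

\end{document}
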